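\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title[The Dual Pigeonhole Principle]{A Direct Proof of the Dual
Pigeonhole Principle for K-finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03F55}

\begin{document}

\begin{abstract}
We give a short proof, in intuitionistic type theory without the axiom
of infinity, of the pigeonhole principle for K-finite sets conjectured
by B\'enabou and Loiseau and proved by Blass. It consists of one
ordinary induction and needs no lemmas about finite sets. We also
shorten the proof of Blass's course-of-values induction principle, and
obtain a stronger form that he left open.
\end{abstract}

\maketitle

\section{Introduction}

A function from a finite set to a proper superset must miss something.
Constructively, this dual pigeonhole principle has a weak reading, that
the function is not surjective, and a strong one, that there exists an
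element outside its range. The difficulty with the strong reading is
that, when equality is not decidable, one cannot test whether a
proposed element is a value of the function.

Our setting is that of Blass \cite{Bl}: intuitionistic type theory, as
interpreted in any elementary topos \cite{LS}. We assume no axiom of
choice and no axiom of infinity, so we cannot argue by induction on the
length of an enumeration. ``Finite'' always means Kuratowski-finite, or
K-finite.

B\'enabou and Loiseau \cite[Prop.~5.3]{BL} proved the weak reading for
maps $X\to X\times2$ with $X$ finite and inhabited, and they
conjectured the strong one. Blass \cite[Theorem~2]{Bl} proved it for
all maps $f:A\to B$ where $A$ is a finite, complemented, proper subset
of $B$. His is the only earlier proof that we know in this setting. It
has four parts. Two inductions show that finite sets are empty or
inhabited and that their complemented subsets are finite. A third
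induction, on a formula quantifying over all families of finite sets,
establishes a course-of-values induction principle. Finally, that
principle is used to descend from the pair $A\subset B$ to the pair
$f^{-1}(A)\subset A$.

We keep Blass's idea of descending along inverse images, but we need
none of the three preparatory results. We hold $A$, $B$ and $f$ fixed
and deal with the elements of $A$ one at a time. Instead of a single
candidate for the missing element, we keep an inhabited, complemented
set of candidates, against which a value of $f$ can be tested. When the
test goes against us, we descend and use the induction hypothesis a
second time. Such a repeated use of the hypothesis is a familiar device
in constructive proofs of statements like Dickson's lemma.

Section~2 contains the definitions, and Section~3 the proof of the
pigeonhole principle. Section~4, which is independent of Section~3,
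returns to the induction principle for its own sake and answers the
question that Blass raised about it.

\section{Preliminaries}

All sets are subsets of an arbitrary fixed type. A set is
\emph{inhabited} if it has an element. A subset $C$ of $B$ is
\emph{proper} if $B-C$ is inhabited, and it is \emph{complemented} in
$B$ if $x\in C$ or $x\notin C$ holds for each $x\in B$. Equality is
never assumed to be decidable.

As in \cite{Bl}, a set $A$ is \emph{finite} if every family that
contains $\emptyset$, and contains $S\cup\{p\}$ whenever it contains
$S$ and $p\in A$, also contains $A$. So a property holds of a finite
set $A$ provided that it holds of $\emptyset$ and passes from $S$ to
$S\cup\{p\}$ for all $S\subseteq A$ and $p\in A$. This is
\emph{ordinary induction}. It is the only thing about finiteness that
Section~3 uses.

\section{The Strong Dual Pigeonhole Principle}

In this section we prove Blass's theorem in its full generality.

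\begin{theorem}\label{php}
Let $f:A\to B$, where $A$ is finite and is a complemented, proper
subset of $B$. Then some element of $B$ lies outside the range of $f$.
\end{theorem}

The picture behind the proof is the chain
$B\supseteq f^{-1}(B)\supseteq f^{-1}(f^{-1}(B))\supseteq\cdots$. The
differences of consecutive terms form layers, each the inverse image of
the one before, so $f$ misses the last inhabited layer. The proof finds
such a layer without forming the chain.

\begin{proof}
For $C\subseteq B$, write $C'=f^{-1}(C)$. If $C$ is complemented in
$B$, then so is $C'$. Indeed, an element $x$ of $B$ is either outside
$A$, and hence outside $C'$, or in $A$, and then $f(x)\in C$ or
$f(x)\notin C$.

Call $C$ \emph{good} if it is complemented in $B$ and $C'$ is a proper
subset of $C$. Since $B'=A$, the set $B$ is good. We prove, by ordinary
induction on $S\subseteq A$, that
\begin{equation}\label{claim}
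\text{every good $C$ has a good subset $D$ with $D-D'$ disjoint from
$f(S)$.}
\end{equation}
The theorem follows by taking $S=A$ and $C=B$, because $D-D'$ is
inhabited.

For $S=\emptyset$, take $D=C$. Now assume \eqref{claim} for $S$, let
$p\in A$, and let $C$ be good. Take $D$ as in \eqref{claim}. Since $D$
and $D'$ are complemented, $f(p)$ is either in $D-D'$ or not. If it is
not, then $D$ works for $S\cup\{p\}$ too.

If it is, then $p\in D'-D''$. Also $D''\subseteq D'$, because
$D'\subseteq D$. So $D'$ is good, and \eqref{claim}, applied to $D'$,
gives a good $E\subseteq D'\subseteq C$ with $E-E'$ disjoint from
$f(S)$. As $f(p)\notin D'$, we have $f(p)\notin E$. So $E$ works for
$S\cup\{p\}$.
\end{proof}

For finite $X$, identifying $X$ with the first summand of $X+1$ shows
that every map $X\to X+1$ misses an element. If $X$ is also inhabited,
identifying it with $X\times\{0\}$ gives the same conclusion for maps
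$X\to X\times2$. This is the conjecture of B\'enabou and Loiseau.

Note that the proof never asks whether a set is inhabited, nor whether
a good set is finite. Its only case distinctions concern the membership
of one element in a complemented set. The induction formula
\eqref{claim} quantifies over complemented subsets of $B$, but not over
families of sets or over functions.

\section{A Stronger Induction Principle}

Blass's induction principle \cite[Theorem~1]{Bl} allows one, in proving
a property of a finite set, to assume it for the complemented proper
subsets. He asked whether one may assume it for all finite proper
subsets. He proved this using the axiom of infinity, and showed by a
counterexample that the numerical bound in that proof has no evident
substitute without the axiom. We show that one may assume the property
for \emph{all} proper subsets, and that doing so simplifies the proof.

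Call a family $\mathcal X$ of sets \emph{progressive} if a set belongs
to $\mathcal X$ whenever all its proper subsets do.

\begin{theorem}\label{ind}
A progressive family contains every subset of every finite set.
\end{theorem}

Related results are known in type theories with natural numbers.
Firsov, Uustalu and Veltri \cite{FUV} show that listable sets are
Noetherian in a sense, mentioned earlier in \cite{BNU}, that is defined
by removing one point at a time. Kirst and Larchey-Wendling \cite{KL}
show that strict orders on finite types are well-founded, by bounding
the lengths of chains. The proof below follows the plan of Blass's
proof of his Theorem~1. What changes is the auxiliary family
$\mathcal Y$, which we make closed under subsets. This lets us split
into cases according to a witness of properness, so that complements
play no role.

\begin{proof}
We prove by ordinary induction on $S$ that all subsets of $S$ belong to
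all progressive families. A subset of $\emptyset$ has no proper
subsets, so the basis holds. For the step from $S$ to $S\cup\{p\}$, let
$\mathcal X$ be progressive and put
\[
\mathcal Y=\{A\mid\text{every subset of $A\cup\{p\}$ is in
$\mathcal X$}\}.
\]
It suffices to show that $\mathcal Y$ is progressive, for then the
induction hypothesis gives $S\in\mathcal Y$.

Suppose that all proper subsets of $A$ are in $\mathcal Y$, and hence
in $\mathcal X$. Then every subset of $A$ is in $\mathcal X$, since its
proper subsets are proper subsets of $A$. Now let
$C\subseteq A\cup\{p\}$, and let $D$ be a proper subset of $C$, say
with $c\in C-D$. If $c=p$, then $D\subseteq A$. If $c\in A$, then
$D\subseteq(A-\{c\})\cup\{p\}$, and the proper subset $A-\{c\}$ of $A$
is in $\mathcal Y$. Either way $D\in\mathcal X$. As $\mathcal X$ is
progressive, $C\in\mathcal X$. Thus $A\in\mathcal Y$.
\end{proof}

The first assertion of the following corollary answers Blass's
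question, and the second is his induction principle.

\begin{corollary}
Suppose that a finite set belongs to $\mathcal X$ whenever all its
finite proper subsets do. Then every finite set is in $\mathcal X$. The
same is true with ``complemented proper subsets'' in place of ``finite
proper subsets.''
\end{corollary}

\begin{proof}
The family
$\{A\mid\text{if $A$ is finite then $A\in\mathcal X$}\}$ is
progressive, so Theorem~\ref{ind} gives the first assertion. The second
follows from the first because a complemented subset $C$ of a finite
set $A$ is finite. Indeed, $C\cap S$ is finite by ordinary induction on
$S\subseteq A$, since adjoining $p$ to $S$ either adjoins $p$ to
$C\cap S$ or leaves $C\cap S$ unchanged.
\end{proof}

\end{document}
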